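\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\Om}{\Omega}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\SM}{\mathcal{M}}
\newcommand{\SF}{\mathcal{F}}
\newcommand{\pot}{L^1(\Omega,C(M))}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\htop}{h_{top}(f)}
\newcommand{\heading}[1]{\par\medskip\noindent{\it #1}\par\nopagebreak\smallskip}

\begin{document}

\title[Equilibrium states for random maps: a short proof]
{A Short Proof of the Existence of Equilibrium States for Random
Non-uniformly Expanding Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arbieto, Matheus and Oliveira proved that, for an open class of random
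non-uniformly expanding maps, continuous potentials of low variation have
equilibrium states, and that these have only positive Lyapunov exponents. We
deduce their theorem from one elementary inequality for the entropy, obtained
by comparing volumes. The proof needs no hyperbolic times, generating
partitions, physical measures or spectral theory.
\end{abstract}

\maketitle

\section{Introduction}

An equilibrium state is an invariant probability for which the sum of the
entropy and the mean of a given potential is as large as possible. In the
uniformly hyperbolic theory of Sinai, Ruelle and Bowen, such measures exist for
all continuous potentials, because expansiveness makes the entropy upper
semicontinuous. When expansion and contraction coexist, expansiveness may fail,
and existence becomes a real question.

Oliveira~\cite{O} answered it for potentials of low variation and a class of
local diffeomorphisms introduced by Alves-Bonatti-Viana~\cite{ABV}.
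Oliveira-Viana~\cite{OV} then studied measures of maximal entropy by comparing
the entropy with the degree. Varandas-Viana~\cite{VV} developed a theory for
H\"older potentials, from which they also derived existence for continuous ones.

For random maps, the uniformly expanding case is due to Kifer~\cite{K1}, and the
counterpart of Oliveira's theorem to Arbieto-Matheus-Oliveira~\cite{AMO}. Their
proof has two separate parts. The first shows that measures of large entropy are
expanding. It uses a count of itineraries, Ruelle's inequality, and Pesin's
formula for a physical measure. The second shows that the entropy is
semicontinuous along expanding measures. It uses Pliss's lemma, hyperbolic times
and generating partitions. Later, Stadlbauer-Suzuki-Varandas~\cite{SSV} and
Bilbao-Ramos~\cite{BR} obtained uniqueness results and decay of correlations for
$C^1$ and H\"older potentials, respectively. They combine hyperbolic times with
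the contraction of cones by transfer operators.

In this paper both parts are derived from a single inequality. The result,
stated precisely in Section~\ref{s.statement}, is the following.

\begin{mainthm}
For random compositions of maps from a $C^2$-open class of non-uniformly
expanding local diffeomorphisms, every continuous potential of low variation has
an equilibrium state. The Lyapunov exponents of all these states are bounded
below by a positive constant.
\end{mainthm}

The idea is easiest to describe for one local diffeomorphism $g$ of an
$l$-dimensional manifold. Call a continuous function $u>0$ a \emph{weight} if
its sum over each set $g^{-1}(x)$ is at most $1$. A volume comparison shows
that, for every invariant probability $\nu$,
\begin{equation}\label{e.idea}
h_\nu(g)\le-\int\log u\,d\nu+l\int\log^+\|Dg^{-1}\|\,d\nu .
\end{equation}
Taking $u$ proportional to a power of $\|Dg^{-1}\|$, we find that large entropy
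forces expansion. Taking $u$ to be a smoothed version of the $\mu$-measure of
cylinders, for an iterate of $g$, we get the required semicontinuity at $\mu$,
because the right side of~\eqref{e.idea} is continuous in $\nu$. From ergodic
theory we use only Birkhoff's theorem, the variational principle, and the
general facts (E1), (E2) of Section~\ref{s.def}.

Inequality~\eqref{e.idea} is a coarse relative of the bound of entropy by
folding entropy and negative exponents, which was conjectured by
Ruelle~\cite{R2} and proved for deterministic maps by Liu~\cite{Liu} and
Liao-Wang~\cite{LW}. The semicontinuity of folding entropy also goes back
to~\cite{R2}; see also~\cite{WZ}. Testing entropy against normalized weights is
an idea from the theory of $g$-measures~\cite{Le}, and improving an inequality by
passing to iterates is the device of~\cite{R1}. Sums of $\|Dg^{-1}\|$ over
inverse branches appear in the hypotheses of~\cite{SSV}. We use no result from
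these papers. Our contribution is the direct proof of the random version
of~\eqref{e.idea}, and the observation that it replaces both parts of the
argument in~\cite{AMO}. The method does not address uniqueness.

\section{Definitions}\label{s.def}

\heading{Random Transformations and Invariant Measures}

Throughout, $M$ is a compact Riemannian manifold without boundary, of dimension
$l$, with distance $d$ and normalized volume $m$. Balls $B(x,r)$ are open. We fix
a Lebesgue probability space $(\Om,\BP)$ and an invertible ergodic
measure-preserving map $T:\Om\to\Om$.

A \emph{random transformation} is a measurable map $f:w\mapsto f_w$ from $\Om$ to
the space of $C^2$ local diffeomorphisms of $M$. We write
$$
f^n_w=f_{T^{n-1}w}\circ\dots\circ f_w,\qquad F(w,x)=(Tw,f_w(x)),\qquad
S_n\phi=\sum_{j=0}^{n-1}\phi\circ F^j .
$$
Let $\SM$ be the set of $F$-invariant probabilities on $\Om\times M$ with
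marginal $\BP$. Each $\mu\in\SM$ disintegrates as $d\mu=d\mu_w(x)\,d\BP(w)$.

A \emph{potential} is a measurable function $\phi(w,x)=\phi_w(x)$, continuous in
$x$, with $\|\phi\|_1=\int\max|\phi_w|\,d\BP<\infty$. The space of potentials is
denoted by $\pot$. We write $\nu_k\to\mu$ if $\int\phi\,d\nu_k\to\int\phi\,d\mu$
for every potential $\phi$. We recall (see~\cite{Ar,K2}):

\begin{enumerate}
\item[(E1)] $\SM$ is nonempty, and every sequence in $\SM$ has a subsequence
converging to an element of $\SM$.
\end{enumerate}

\heading{Entropy}

For a finite Borel partition $\xi$ of $M$, let
$\xi^n_w=\bigvee_{j=0}^{n-1}(f^j_w)^{-1}\xi$. For $\mu\in\SM$ put
$$
h_\mu(f,\xi)=\lim_{n\to\infty}\frac1n\int H_{\mu_w}(\xi^n_w)\,d\BP(w),\qquad
h_\mu(f)=\sup_\xi h_\mu(f,\xi),
$$
where $H_{\mu_w}(\xi^n_w)=-\sum_{C\in\xi^n_w}\mu_w(C)\log\mu_w(C)$. The
\emph{topological entropy} is $\htop=\sup_{\mu\in\SM}h_\mu(f)$. Two familiar
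properties hold in this setting as well (see~\cite{Bo,KL}):

\begin{enumerate}
\item[(E2)] The map $\mu\mapsto h_\mu(f)$ is affine. Moreover
$h_\mu(f^n)=n\,h_\mu(f)$, where $f^n$ is the random transformation
$w\mapsto f^n_w$ over $T^n$.
\end{enumerate}

\heading{Equilibrium States}

A set $K\subset M$ is \emph{$(w,n,\eps)$-separated} if any two distinct points
$y,y'\in K$ satisfy $d(f^j_w(y),f^j_w(y'))>\eps$ for some $0\le j<n$. The
\emph{pressure} of a potential $\phi$ is
$$
\pi_f(\phi)=\lim_{\eps\to0}\limsup_{n\to\infty}\frac1n
\int\log\Big(\sup_K\sum_{y\in K}e^{S_n\phi(w,y)}\Big)\,d\BP(w),
$$
where $K$ ranges over the $(w,n,\eps)$-separated sets.

\begin{theorem}[Variational principle~\cite{Bo,K2}]\label{t.var}
Whether or not $T$ is ergodic, every $\phi\in\pot$ satisfies
$$
\pi_f(\phi)=\sup_{\mu\in\SM}\Big\{h_\mu(f)+\int\phi\,d\mu\Big\}.
$$
\end{theorem}

In particular $\htop=\pi_f(0)$. A measure that realizes the supremum is called an
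\emph{equilibrium state} of $\phi$.

\section{Statement of the results}\label{s.statement}

Fix constants $\delta_0,\delta_1,\sigma_1>0$ and integers $p,q\ge1$. We assume
that $f$ takes its values in a set $\SF$ of $C^2$ local diffeomorphisms with the
following properties, labelled as in~\cite{AMO}.

\begin{enumerate}
\item[(H1)] Each $g\in\SF$ is injective on every element of some covering
$B_1,\dots,B_{p+q}$ of $M$, and
$$
\|Dg^{-1}\|\le(1+\delta_1)^{-1}\ \text{ on }B_1\cup\dots\cup B_p,\qquad
\|Dg^{-1}\|\le1+\delta_0\ \text{ on }M .
$$
\item[(H2)] Each $g\in\SF$ satisfies $|\det Dg|\ge\sigma_1>q$ on $M$.
\item[(C1)] The $C^2$ norms of the elements of $\SF$ are uniformly bounded.
\end{enumerate}
Here $Dg^{-1}$ at $x$ means $Dg(x)^{-1}$. The covering may depend on $g$ in an
arbitrary way.

\begin{rem}\label{r.geom}
We shall use three elementary geometric facts, which are checked in the Appendix.
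\begin{enumerate}
\item[(F1)] There is $\eps_0>0$ such that, for all $w$, $n$ and $x$, the set
$(f^n_w)^{-1}(x)$ is $(w,n,\eps_0)$-separated.
\item[(F2)] If $g$ is a local diffeomorphism of $M$ and $\|Dg^{-1}\|\le r/r'$ on
$B(y,r)$, then $g(B(y,r))\supset B(g(y),r')$.
\item[(F3)] There is $b>0$ such that $m(B(x,r))\ge br^l$ for all $x$ and all
$0<r\le1$.
\end{enumerate}
\end{rem}

\begin{defi}
We say that $\phi\in\pot$ has \emph{$\rho_0$-low variation} if
\begin{equation}\label{e.low}
\int\max\phi_w\,d\BP(w)<\pi_f(\phi)-\rho_0\,\htop .
\end{equation}
\end{defi}

To measure expansion, set
$$
L(w,x)=\|Df_w(x)^{-1}\|,\qquad \la=\limsup_{n\to\infty}\frac1nS_n\log L .
$$
By (H1) and (C1), $\log L$ is bounded, so $\la$ is a bounded $F$-invariant
function on $\Om\times M$. For every $\mu\in\SM$, Birkhoff's theorem says that
the $\limsup$ is a limit $\mu$-almost everywhere and that
$\int\la\,d\mu=\int\log L\,d\mu$.

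\begin{thmA}
Fix $\delta_1,\sigma_1,p,q$ and any $\rho_0$ with
$\log q/\log\sigma_1<\rho_0<1$. There is
$c=c(\delta_1,\sigma_1,p,q,\rho_0)>0$ with the following property. If
\emph{(H1)}, \emph{(H2)} and \emph{(C1)} hold with $\delta_0$ sufficiently small,
then every $\phi\in\pot$ with $\rho_0$-low variation has an equilibrium state.
For every equilibrium state $\mu$ of $\phi$ we have $\la<-c$ at $\mu$-almost
every point, and all Lyapunov exponents of $\mu$ are greater than $c$.
\end{thmA}

The required smallness of $\delta_0$ is given explicitly in~\eqref{e.const}.

\begin{rem}
This contains Theorem A of~\cite{AMO}. Indeed, choosing $\rho_0$ to be the
midpoint of the permitted interval gives $c=c(\delta_1,\sigma_1,p,q)$. Also, low
variation is defined there with $\|\phi\|_1$ on the left of~\eqref{e.low}, which
is a stronger requirement. That paper further assumes a condition (H3) on the
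Jacobian, the existence (C2) of an absolutely continuous physical measure, and
the continuity of $T$ and of $w\mapsto f_w$. We need none of these.
Conditions (H3) and (C2) are absent from~\cite{VV,SSV,BR} too.
\end{rem}

\begin{rem}
Since $\pi_f(\phi)\ge\htop+\int\min\phi_w\,d\BP$, condition~\eqref{e.low} holds
whenever $\int(\max\phi_w-\min\phi_w)\,d\BP<(1-\rho_0)\htop$. We shall see that
$0<\htop<\infty$. So the theorem applies to $\phi=0$ and yields measures of
maximal entropy.
\end{rem}

\section{Examples}

Here is a concrete case of the deformation used in~\cite{ABV,O,AMO}. It plays no
role in the proof. Let $M=\mathbb{R}^2/\mathbb{Z}^2$ and let $\delta_0>0$ be
given. Choose $\kappa\in(2,\frac73)$ with $(3-\kappa)^{-1}<1+\delta_0$. Take smooth
functions $\alpha,\eta$ on the circle, supported in $(-\frac1{10},\frac1{10})$,
such that
$$
0\le\eta\le1,\qquad \eta(0)=1,\qquad \alpha(0)=0,\qquad \alpha'(0)=1,\qquad
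|\alpha'|\le1 .
$$
Define
$$
g_0(x,y)=\big(3x-\kappa\,\alpha(x)\eta(y),\,3y\big).
$$
The matrix $Dg_0$ is triangular, with one diagonal entry at least $3-\kappa$ and
the other equal to $3$. Hence $\det Dg_0>2$. If $\sup|\alpha|$ is small, so is
the off-diagonal entry, and then $\|Dg_0^{-1}\|<1+\delta_0$.

The map $g_0$ is injective on $[-\frac1{10},\frac1{10}]^2$. The rest of the torus
is covered by $96$ closed squares of side $\frac1{10}$, on each of which $g_0$ is
multiplication by $3$. Thus (H1) and (H2) hold with $p=96$, $q=1$, $\delta_1=1$
and $\sigma_1=2$, whatever the value of $\delta_0$. They continue to hold on a
bounded $C^2$-neighborhood $\SF$ of $g_0$. The origin is a saddle of $g_0$, so
the maps near $g_0$ are not uniformly expanding. For small $\delta_0$, Theorem A
applies to every measurable $f:\Om\to\SF$.

\section{Proof of Theorem A}

We begin by fixing the constants. Let $a=\rho_0\log\sigma_1-\log q$, which is
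positive. Let $t$ be the least positive integer such that
$q+p(1+\delta_1)^{-t}\le qe^{a/4}$. We define $c$, and restrict $\delta_0$, by
\begin{equation}\label{e.const}
c=\frac a{4t},\qquad (t+2l)\log(1+\delta_0)\le\frac a2 .
\end{equation}

\heading{Weights}

Call a measurable function $u:\Om\times M\to(0,\infty)$ \emph{regular} if the
functions $\log u(w,\cdot)$, $w\in\Om$, are uniformly bounded and equicontinuous.
In that case $\log u\in\pot$. By (H1) and (C1), $L$ is regular, and so is
$$
R_n(w,x)=\max\big\{1,\|Df^n_w(x)^{-1}\|\big\}
$$
for each $n\ge1$.

\begin{defi}
An \emph{$n$-weight} is a regular function $u$ such that
$$
\sum_{y\in(f^n_w)^{-1}(x)}u(w,y)\le1\qquad\text{for all }(w,x)\in\Om\times M .
$$
\end{defi}

\begin{lemma}\label{l.key}
If $u$ is an $n$-weight and $\nu\in\SM$, then
$$
n\,h_\nu(f)\le-\int\log u\,d\nu+l\int\log R_n\,d\nu .
$$
\end{lemma}

\begin{proof}
Put $g=f^n$, $G=F^n$, $R=R_n$ and $\psi=\log u-l\log R$. By (E2) and
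Theorem~\ref{t.var} applied to $g$, we have
$n\,h_\nu(f)+\int\psi\,d\nu\le\pi_g(\psi)$. So it suffices to show that
$\pi_g(\psi)\le0$.

Let $\theta>1$. Let $\eps\in(0,1)$ be so small that, for all $w$, the functions
$u(w,\cdot)$ and $R(w,\cdot)$ change by a factor of at most $\theta$ between
points at distance less than $\eps$. Fix $w$, an integer $N\ge1$, and a set $K$
that is $(w,N,2\eps)$-separated for $g$. For $y\in M$ and $0\le j\le N$, write
$$
y_j=g^j_w(y),\qquad U(y)=\prod_{i=0}^{N-1}u(G^i(w,y)),\qquad
r_j(y)=\eps\prod_{i=0}^{j-1}\frac1{\theta R(G^i(w,y))}\le\eps .
$$
Summing over preimages one step at a time, we get
\begin{equation}\label{e.sum}
\sum_{z:\,z_N=x}U(z)\le1\qquad\text{for every }x\in M .
\end{equation}

Let $j<N$. On the ball $B(y_j,r_j(y))$ we have
$$
\|Dg_{T^{nj}w}^{-1}\|\le\theta R(G^j(w,y))=r_j(y)/r_{j+1}(y).
$$
By (F2), the image of this ball under $g_{T^{nj}w}$ contains
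$B(y_{j+1},r_{j+1}(y))$. Choosing preimages successively, we find for each
$x\in B(y_N,r_N(y))$ a point $z$ such that $z_N=x$ and $d(z_j,y_j)<\eps$ for all
$j\le N$. In particular $U(y)\le\theta^NU(z)$. Since $K$ is separated, the same
$z$ cannot serve two points $y$ of $K$. Therefore~\eqref{e.sum} gives
$$
\sum_{y\in K}U(y)\,\mathbf 1_{B(y_N,r_N(y))}(x)\le\theta^N
\qquad\text{for every }x\in M .
$$
Integrating with respect to $m$ and using (F3), we obtain
$$
\theta^N\ge b\sum_{y\in K}U(y)\,r_N(y)^l
=b\,\eps^l\,\theta^{-lN}\sum_{y\in K}\exp\sum_{i=0}^{N-1}\psi(G^i(w,y)).
$$
This holds for all $w$, $N$, $K$ and all small $\eps$. Hence
$\pi_g(\psi)\le(l+1)\log\theta$, and we let $\theta\to1$.
\end{proof}

By (H1), the constant $1/(p+q)$ is a $1$-weight. So the lemma shows that $\htop$
is finite, and hence so is the pressure of every potential.

\heading{Entropy lemmas}

We now make two other choices of weight. The first bounds the possible failure
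of semicontinuity. We write $\la^+=\max\{\la,0\}$.

\begin{lemma}\label{l.usc}
If $\nu_k\to\mu$ in $\SM$, then
$$
\limsup_{k\to\infty}h_{\nu_k}(f)\le h_\mu(f)+l\int\la^+d\mu .
$$
\end{lemma}

\begin{proof}
Let $\xi=\{P_1,\dots,P_J\}$ be a partition of $M$ into nonempty Borel sets of
diameter at most $\eps_0/3$. Let $\chi_i(x)=\max\{0,1-3d(x,P_i)/\eps_0\}$. Then
$\chi_i=1$ on $P_i$, and $\{\chi_i>0\}$ has diameter at most $\eps_0$. Fix $n$.
For each word $\bi=(i_0,\dots,i_{n-1})\in\{1,\dots,J\}^n$ put
$$
C_\bi(w)=\bigcap_{j=0}^{n-1}(f^j_w)^{-1}(P_{i_j}),\qquad
\chi_\bi(w,x)=\prod_{j=0}^{n-1}\chi_{i_j}(f^j_w(x)),
$$
and define
$$
u(w,x)=\frac12\sum_\bi\big(\mu_w(C_\bi(w))+J^{-n}\big)\,\chi_\bi(w,x).
$$
We have $\frac12J^{-n}\le u\le1$, and by (C1) the functions $u(w,\cdot)$ have a
common Lipschitz constant. So $u$ is regular. By (F1), each $\chi_\bi(w,\cdot)$
is nonzero at no more than one point of $(f^n_w)^{-1}(x)$. As the coefficients of
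the $\chi_\bi$ in $u$ add up to $1$, it follows that $u$ is an $n$-weight.
Finally, $u(w,\cdot)\ge\frac12\mu_w(C_\bi(w))$ on $C_\bi(w)$, so
$$
-\int\log u\,d\mu\le\log2+\int H_{\mu_w}(\xi^n_w)\,d\BP(w).
$$

Apply Lemma~\ref{l.key} to $\nu_k$ with this weight, and let $k\to\infty$. The
integrals converge because $\log u$ and $\log R_n$ are potentials. The chain rule
gives $\log R_n\le(S_n\log L)^+$, and therefore
$$
\limsup_{k\to\infty}h_{\nu_k}(f)\le\frac{\log2}n
+\frac1n\int H_{\mu_w}(\xi^n_w)\,d\BP(w)
+l\int\Big(\frac1nS_n\log L\Big)^+d\mu .
$$
As $n\to\infty$, the right side tends to $h_\mu(f,\xi)+l\int\la^+d\mu$, by
Birkhoff's theorem and bounded convergence.
\end{proof}

The next estimate is the easy case, for local diffeomorphisms, of the argument
of Misiurewicz-Przytycki~\cite{MP}.

\begin{lemma}\label{l.top}
$\htop\ge\log\sigma_1$.
\end{lemma}

\begin{proof}
By change of variables and (H2),
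$$
\int\#(f^n_w)^{-1}(x)\,dm(x)=\int|\det Df^n_w|\,dm\ge\sigma_1^n .
$$
So for all $w$ and $n$, some set $(f^n_w)^{-1}(x)$ has at least $\sigma_1^n$
points. It is $(w,n,\eps_0)$-separated by (F1). Hence
$\htop=\pi_f(0)\ge\log\sigma_1$.
\end{proof}

The second choice of weight shows that measures with little expansion have small
entropy, even after the error term of Lemma~\ref{l.usc} is added.

\begin{lemma}\label{l.gap}
If $\nu\in\SM$ and $\int\la\,d\nu\ge-c$, then
$$
h_\nu(f)+l\int\la^+d\nu\le\rho_0\,\htop .
$$
\end{lemma}

\begin{proof}
By (H1), a point has at most one $f_w$-preimage in each $B_i$. Thus
$$
\sum_{y\in f_w^{-1}(x)}L(w,y)^t\le p(1+\delta_1)^{-t}+q(1+\delta_0)^t
\le qe^{a/4}(1+\delta_0)^t=:s,
$$
and $L^t/s$ is a $1$-weight. Both $\log R_1$ and $\la^+$ are at most
$\log(1+\delta_0)$, and $\int\log L\,d\nu=\int\la\,d\nu\ge-c$. So
Lemma~\ref{l.key} and~\eqref{e.const} give
\begin{align*}
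h_\nu(f)+l\int\la^+d\nu&\le\log s+tc+2l\log(1+\delta_0)\\
&=\log q+\frac a2+(t+2l)\log(1+\delta_0)\le\log q+a .
\end{align*}
The last number equals $\rho_0\log\sigma_1$, which is at most $\rho_0\,\htop$ by
Lemma~\ref{l.top}.
\end{proof}

\begin{proof}[Proof of Theorem A]
By (E2), the two functions
$$
\Psi(\mu)=h_\mu(f)+\int\phi\,d\mu,\qquad
\Psi^*(\mu)=\Psi(\mu)+l\int\la^+d\mu
$$
are affine on $\SM$. We claim that
\begin{equation}\label{e.claim}
\Psi^*(\mu)\ge\pi_f(\phi)\quad\Longrightarrow\quad
\la<-c\ \text{ $\mu$-almost everywhere.}
\end{equation}
To see this, write $\mu=\tau\mu'+(1-\tau)\mu''$, where $\mu'$ and $\mu''$ are the
normalized restrictions of $\mu$ to the invariant sets $\{\la\ge-c\}$ and
$\{\la<-c\}$. A term with coefficient zero is omitted. The marginals of $\mu'$
and $\mu''$ are $T$-invariant and absolutely continuous with respect to the
ergodic measure $\BP$, so they equal $\BP$. Thus $\mu',\mu''\in\SM$. By
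Lemma~\ref{l.gap} and~\eqref{e.low},
$$
\Psi^*(\mu')\le\rho_0\,\htop+\int\max\phi_w\,d\BP<\pi_f(\phi),
$$
while $\Psi^*(\mu'')=\Psi(\mu'')\le\pi_f(\phi)$ by Theorem~\ref{t.var}. Hence
$\Psi^*(\mu)\ge\pi_f(\phi)$ forces $\tau=0$, which proves~\eqref{e.claim}.

By Theorem~\ref{t.var} and (E1), there is a convergent sequence $\nu_k\to\mu$ in
$\SM$ with $\Psi(\nu_k)\to\pi_f(\phi)$. Lemma~\ref{l.usc} gives
$\Psi^*(\mu)\ge\pi_f(\phi)$. By~\eqref{e.claim}, $\la^+$ vanishes $\mu$-almost
everywhere. So $\Psi(\mu)=\Psi^*(\mu)\ge\pi_f(\phi)$, and $\mu$ is an equilibrium
state.

Now let $\mu$ be any equilibrium state. Then
$\Psi^*(\mu)\ge\Psi(\mu)=\pi_f(\phi)$, so $\la<-c$ almost everywhere
by~\eqref{e.claim}. Every unit vector $v\in T_xM$ satisfies
$\|Df^n_w(x)v\|\ge e^{-S_n\log L(w,x)}$. Therefore, for $\mu$-almost every
$(w,x)$ and every such $v$,
$$
\liminf_{n\to\infty}\frac1n\log\|Df^n_w(x)v\|\ge-\la(w,x)>c .
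$$
This is the assertion about Lyapunov exponents.
\end{proof}

\begin{rem}
The closing remarks of~\cite{AMO} discuss whether the entropy is semicontinuous
without continuity of $T$ and under weak forms of expansion. Lemma~\ref{l.usc}
shows that the entropy, as a function on all of $\SM$, is upper semicontinuous at
every $\mu$ for which $\la\le0$ almost everywhere. Its proof uses only (C1) and a
uniform bound on $L$.
\end{rem}

\section{Appendix}

We verify the facts listed in Remark~\ref{r.geom}. Recall that a local
diffeomorphism of a compact manifold is a covering of its image, so paths and
homotopies can be lifted.

For (F1), let $A\ge1$ be a bound for all the norms $\|Df_w\|$. Choose $\eps_0>0$
such that $A\eps_0$ is less than the injectivity radius of $M$. Suppose that
$d(y,y')\le\eps_0$ and $f_w(y)=f_w(y')$. A shortest geodesic from $y$ to $y'$ is
mapped to a loop of length at most $A\eps_0$, which is contractible. The lifts of
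such a loop are closed, so $y=y'$. Now suppose that $f^n_w(y)=f^n_w(y')$ and that
the two orbits are within $\eps_0$ of each other at times $0,\dots,n-1$. Applying
the previous step at times $n-1,\dots,0$ in turn gives $y=y'$.

For (F2), let $x\in B(g(y),r')$. Lift a shortest geodesic from $g(y)$ to $x$ to a
path starting at $y$. As long as the lift stays in $B(y,r)$, its length is at
most $(r/r')\,d(g(y),x)<r$. So it never leaves this ball, and its endpoint is a
preimage of $x$.

Finally, (F3) follows by comparing $m$ with Lebesgue measure in finitely many
bi-Lipschitz charts.

\begin{thebibliography}{99}

\bibitem{ABV} J. F. Alves, C. Bonatti and M. Viana, \emph{SRB measures for
partially hyperbolic systems whose central direction is mostly expanding},
Invent. Math. 140 (2000), 351--398.

\bibitem{AMO} A. Arbieto, C. Matheus and K. Oliveira, \emph{Equilibrium states
for random non-uniformly expanding maps}, Nonlinearity 17 (2004), 581--593;
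arXiv:math/0307071.

\bibitem{Ar} L. Arnold, \emph{Random Dynamical Systems}, Springer, 1998.

\bibitem{BR} R. Bilbao and V. Ramos, \emph{Uniqueness and stability of
equilibrium states for random non-uniformly expanding maps}, arXiv:2007.11076.

\bibitem{Bo} T. Bogensch\"utz, \emph{Entropy, pressure, and a variational
principle for random dynamical systems}, Random Comput. Dynam. 1 (1992/93),
99--116.

\bibitem{K1} Y. Kifer, \emph{Equilibrium states for random expanding
transformations}, Random Comput. Dynam. 1 (1992/93), 1--31.

\bibitem{K2} Y. Kifer, \emph{On the topological pressure for random bundle
transformations}, Amer. Math. Soc. Transl. Ser. 2, vol. 202 (2001), 197--214.

\bibitem{KL} Y. Kifer and P.-D. Liu, \emph{Random dynamics}, in Handbook of
Dynamical Systems, vol. 1B, Elsevier, 2006, 379--499.

\bibitem{Le} F. Ledrappier, \emph{Principe variationnel et syst\`emes dynamiques
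symboliques}, Z. Wahrsch. Verw. Gebiete 30 (1974), 185--202.

\bibitem{LW} G. Liao and S. Wang, \emph{Ruelle inequality of folding type for
$C^{1+\alpha}$ maps}, Math. Z. 290 (2018), 509--519.

\bibitem{Liu} P.-D. Liu, \emph{Ruelle inequality relating entropy, folding
entropy and negative Lyapunov exponents}, Comm. Math. Phys. 240 (2003), 531--538.

\bibitem{MP} M. Misiurewicz and F. Przytycki, \emph{Topological entropy and
degree of smooth mappings}, Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom.
Phys. 25 (1977), 573--574.

\bibitem{O} K. Oliveira, \emph{Equilibrium states for non-uniformly expanding
maps}, Ergodic Theory Dynam. Systems 23 (2003), 1891--1905.

\bibitem{OV} K. Oliveira and M. Viana, \emph{Existence and uniqueness of
maximizing measures for robust classes of local diffeomorphisms}, Discrete
Contin. Dyn. Syst. 15 (2006), 225--236.

\bibitem{R1} D. Ruelle, \emph{An inequality for the entropy of differentiable
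maps}, Bol. Soc. Brasil. Mat. 9 (1978), 83--87.

\bibitem{R2} D. Ruelle, \emph{Positivity of entropy production in nonequilibrium
statistical mechanics}, J. Statist. Phys. 85 (1996), 1--23.

\bibitem{SSV} M. Stadlbauer, S. Suzuki and P. Varandas, \emph{Thermodynamic
formalism for random non-uniformly expanding maps}, Comm. Math. Phys. 385 (2021),
369--427.

\bibitem{VV} P. Varandas and M. Viana, \emph{Existence, uniqueness and stability
of equilibrium states for non-uniformly expanding maps}, Ann. Inst. H. Poincar\'e
Anal. Non Lin\'eaire 27 (2010), 555--593.

\bibitem{WZ} W. Wu and Y. Zhu, \emph{On preimage entropy, folding entropy and
stable entropy}, Ergodic Theory Dynam. Systems 41 (2021), 1217--1249.

\end{thebibliography}

\end{document}
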